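\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\UU}{\mathcal U}
\newcommand{\VV}{\mathcal V}
\newcommand{\GG}{\mathcal G}
\newcommand{\NN}{\mathcal N}
\newcommand{\DD}{\mathcal D}
\newcommand{\DDb}{\overline{\mathcal D}}
\newcommand{\YY}{\mathcal Y}
\newcommand{\Ps}{\mathcal P}
\newcommand{\pol}{\mathcal L}
\newcommand{\moduli}{\mathfrak M}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\Alt}{\mathfrak A}
\newcommand{\C}{\mathbf C}
\newcommand{\PGL}{\mathit{PGL}}
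\newcommand{\NS}{\mathit{NS}}
\newcommand{\OG}{\mathit{OG}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\tp}{{}^{t}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Moduli of supersingular $K3$ surfaces]
{Moduli of polarized supersingular $K3$ surfaces\\ in characteristic $2$ with arbitrary Artin invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all strata of Shimada's moduli space of supersingular $K3$ surfaces of degree $2$ with $21$ nodes in characteristic $2$. Each of the $192$ strata is irreducible, and is the quotient of an explicit Deligne--Lusztig variety by a group of automorphisms of a binary code. As an application, we show that Shimada's list of isomorphism correspondences for Artin invariant $2$ is complete.
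\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $k$ be an algebraically closed field of characteristic $2$, and let $X$ be a \emph{supersingular} $K3$ surface over $k$, that is, one whose N\'eron--Severi lattice $\NS(X)$ has rank $22$. The discriminant of $\NS(X)$ is $-2^{2\sigma}$ with $1\le\sigma\le10$, and $\sigma$ is the \emph{Artin invariant} of $X$ (\cite{Ar}).

We begin with the moduli space introduced by Shimada \cite{S2,S3}. Let $\UU$ be the set of ternary sextic forms $G$ such that the zero scheme $Z(dG)$ of $dG\in H^0(\PP^2,\Omega^1(6))$ consists of $21$ reduced points, and let $\VV$ be the space of squares of cubic forms. For $G\in\UU$, the double plane $Y_G\colon W^2=G$ has $21$ ordinary nodes, and its minimal resolution $X_G$ is a supersingular $K3$ surface. The pull-back $\pol_G$ of $\OO_{\PP^2}(1)$ is a \emph{polarization of type $(\sharp)$}: it has degree $2$, has no fixed components, and contracts exactly $21$ disjoint $(-2)$-curves. Every supersingular $K3$ surface over $k$ has such a polarization, and every such polarization arises in this way (\cite{S1}).

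Put $\Ps:=\{1,\dots,21\}$. Let $\GG$ be the space of injections $\gamma\colon\Ps\to\PP^2$ whose image is $Z(dG)$ for some $G\in\UU$. It is an \'etale $\Sym_{21}$-cover of $\PP_*(\UU/\VV)$. We put
$$
\NN:=\PGL(3,k)\backslash\GG,\qquad \moduli:=\NN/\Sym_{21}.
$$
Then $\moduli$ is the moduli space of the pairs $(X_G,\pol_G)$. We write $\moduli_\sigma$ and $\moduli_{\le\sigma}$ for the loci where the Artin invariant is equal to $\sigma$ and at most $\sigma$, respectively.

\begin{definition}
A binary code $\C\subset\F_2^{\Ps}$ is \emph{admissible} if $\dim\C\le10$, the word $\Ps$ belongs to $\C$, and all weights of $\C$ lie in $\{0,5,8,9,12,13,16,21\}$.
\end{definition}

For $\gamma\in\GG$, let $E_i\subset X_G$ be the $(-2)$-curve over $\gamma(i)$. The code $\C[\gamma]$ is generated by $\Ps$ and the words $A$ for which $\sum_{i\in A}E_i$ is divisible by $2$ in $\NS(X_G)$; these words $A$ are exactly its words of even weight. This code is admissible of dimension $11-\sigma$ (\cite[\S2.1]{S3}). For an admissible code $\C$, let $\NN_{\C}\subset\NN$ be the reduced locus where $\C[\gamma]=\C$. Its image in $\moduli$ is the \emph{stratum} $\moduli_{[\C]}$. As in \cite[\S2.3]{S3}, we give the stratum the structure of the variety $\NN_{\C}/\Aut(\C)$.

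By \cite[Theorem 1.8]{S2}, the number $r(\sigma)$ of isomorphism classes of admissible codes of dimension $11-\sigma$ is as follows:
$$
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|cccccccccc}
\sigma&1&2&3&4&5&6&7&8&9&10\\ \hline
r(\sigma)&1&3&13&41&58&43&21&8&3&1
\end{array}
$$
Hence $\moduli_\sigma$ has at least $r(\sigma)$ irreducible components. Equality for $\sigma=1,9,10$ is contained in \cite{S2}; in particular, $\moduli_1$ is the single point given by the surface of Dolgachev and Kondo \cite{DK}. The main theorem of \cite{S3} settles the case $\sigma=2$: the locus $\moduli_{\le2}$ consists of three irreducible curves meeting at the Dolgachev--Kondo point, and the three strata $\moduli_A$, $\moduli_B$, $\moduli_C$ are quotients of $\PP^1\setminus\PP^1(\F_4)$. The construction of the strata with $\sigma\ge3$, and of the relations among them, is posed there as a problem. We solve it for all $\sigma$.

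\begin{theorem}\label{thm:main}
For every admissible code $\C$ of dimension $11-\sigma$, the stratum $\moduli_{[\C]}$ is irreducible of dimension $\sigma-1$. Its closure in $\moduli$ is the union of the strata $\moduli_{[\C']}$, where $\C'$ runs through the admissible codes containing $\C$. For every $\sigma=1,\dots,10$, the locus $\moduli_{\le\sigma}$ has exactly $r(\sigma)$ irreducible components.
\end{theorem}

To describe the strata, we need the following varieties. Let $V$ be an $\F_2$-vector space of dimension $2\sigma$ with a non-degenerate quadratic form $q$ \emph{of minus type}, that is, of Witt index $\sigma-1$. Let $\varphi$ be the map of $V_k:=V\otimes k$ that squares the coordinates with respect to a basis of $V$.

\begin{definition}
A subspace $K\subset V_k$ is \emph{characteristic} if
$$
\dim K=\sigma,\qquad q|_K=0,\qquad \dim(K\cap\varphi K)=\sigma-1.
$$
We denote by $\DDb(V)$ the reduced subvariety of the Grassmannian formed by the characteristic subspaces, and by $\DD(V)$ its open subset where $K\cap V=0$.
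\end{definition}

The variety $\DD(V)$ is smooth, and has two connected components, which are interchanged by the orthogonal group $O(V)$ (see \S\ref{sec:char}). We denote by $\DD_\sigma$ one of them, and by $\Omega_\sigma\subset O(V)$ its stabilizer.

The words of even weight in $\F_2^{\Ps}$ form a space $V_{\Ps}$ of dimension $20$ with the quadratic form $q(A)=|A|/2 \bmod 2$, which is of minus type. Let $\C$ be admissible of dimension $11-\sigma$, and put $D:=\C\cap V_{\Ps}$. Then $V_{\C}:=D^\perp/D$, with $D^\perp$ taken in $V_{\Ps}$, has dimension $2\sigma$ and is of minus type.

\begin{theorem}\label{thm:strata}
Let $\C$ be an admissible code of dimension $11-\sigma$.

{\rm(1)} There is an $\Aut(\C)$-equivariant isomorphism $\NN_{\C}\cong\DD(V_{\C})$. It induces an isomorphism
$$
\moduli_{[\C]}\;\cong\;\DD_\sigma/\Gamma_{\C},
$$
where $\Gamma_{\C}\subset\Omega_\sigma$ is the image of the group $\Aut(\C)\cap\Alt_{21}$ of even automorphisms.

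{\rm(2)} The stratum $\moduli_{[\C]}$ is unirational. Its cover $\DD_\sigma$ is rational if and only if $\sigma\le3$. The variety $\DD_3$ is the complement of the $27$ lines in the Fermat cubic surface, and the $13$ strata with $\sigma=3$ are rational surfaces.

{\rm(3)} For $(X,\pol)$ in $\moduli_{[\C]}$, the group $\Aut(X,\pol)$ contains the kernel of $\Aut(\C)\to O(V_{\C})$ as a normal subgroup, with cyclic quotient of order dividing $2^\sigma+1$.
\end{theorem}

We do not decide whether all strata with $\sigma\ge4$ are rational. Theorems \ref{thm:main} and \ref{thm:strata} follow from a description of the whole space $\NN$ and a property of the codes.

\begin{theorem}\label{thm:period}
There is an $\Sym_{21}$-equivariant open immersion
$$
\per\colon\NN\longrightarrow\DDb(V_{\Ps}),\qquad[\gamma]\mapsto K_\gamma,
$$
such that $K_\gamma\cap V_{\Ps}=\C[\gamma]\cap V_{\Ps}$. Its image consists of the characteristic subspaces that contain no word of weight $4$ or $20$.
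\end{theorem}

\begin{theorem}\label{thm:odd}
Every admissible code has an automorphism that is an odd permutation of $\Ps$.
\end{theorem}

We also obtain the monodromy group discussed in \cite[Remark 2.2]{S3}.

\begin{corollary}\label{cor:monodromy}
The monodromy group of the $21$ points $Z(dG)$ over $\PP_*(\UU/\VV)$ is the alternating group $\Alt_{21}$.
\end{corollary}

Next we forget the polarization. A curve in $\moduli_T\times\moduli_{T'}$, where $T,T'\in\{A,B,C\}$, is an \emph{isomorphism correspondence} if each of its points is a pair of isomorphic $K3$ surfaces. Shimada found the irreducible correspondences of \cite[Table 1.1]{S3} by means of Cremona transformations, and asked in \cite[Question 1.14]{S3} whether there are others. Let $J_T$ be the coordinate of $\moduli_T$ given in \cite[Theorems 1.6--1.8]{S3}.

\begin{theorem}\label{thm:j}
Let $j$ be the function on $\moduli_2=\moduli_A\sqcup\moduli_B\sqcup\moduli_C$ given on the three components by
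$$
\frac{(J_A^2+J_A+1)^5}{J_A^4},\qquad\frac{(J_B+1)^5}{J_B},\qquad\frac{(J_C+1)^5}{J_C^4}.
$$
Two points of $\moduli_2$ give isomorphic $K3$ surfaces if and only if $j$ takes the same value at them. The only irreducible isomorphism correspondences are the diagonals, the curves in \cite[Table 1.1]{S3}, and their transposes.
\end{theorem}

Characteristic subspaces were introduced by Ogus \cite{O1,O2} as periods of supersingular $K3$ surfaces in odd characteristic. Rudakov and Shafarevich \cite{RS} developed the theory of periods, including a Torelli theorem, in characteristic $2$. We claim no novelty for the Torelli principle. What we need is an isomorphism of varieties for the particular space $\NN$, together with its exact image, and we prove this directly from the equation $G$. The varieties $\DD(V)$ are Deligne--Lusztig varieties of Coxeter type (\cite{DL,Lu}). The facts about them in \S\ref{sec:char} are essentially known; compare \cite{O1,Lu} and the fibrations of period domains in \cite{BrL}. We include proofs valid in characteristic $2$. Logarithmic differentials are a classical tool for divisor classes on such double planes (\cite{BL}), and the relation between signs of permutations and the two families of singular subspaces was used for codes in \cite{GN}.

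\medskip
In \S\ref{sec:char}, we study $\DD(V)$. In \S\ref{sec:sextic}, we define $K_\gamma$ and compare it with the code. Theorem \ref{thm:period} is proved in \S\ref{sec:period}, and Theorem \ref{thm:odd} in \S\ref{sec:odd}. In \S\ref{sec:strata}, we deduce the results on the strata. In \S\ref{sec:cor}, we compare different polarizations of one surface, and prove Theorem \ref{thm:j}.

\bigskip
{\bf Notation and terminology.}

(1) A word is regarded both as a subset of $\Ps$ and as a vector with entries $0$ and $1$. Its weight is denoted by $|A|$.

(2) The polar form of $q$ is $\pair{\ }{\ }$. A subspace on which $q$ vanishes is called \emph{singular}.

(3) We put $S:=k[X_1,X_2,X_3]$, and write $S_d$ for its part of degree $d$.

\section{The varieties of characteristic subspaces}\label{sec:char}

Let $V$ be of minus type and of dimension $2\sigma$. The variety $\OG$ of singular subspaces of dimension $\sigma$ in $V_k$ is smooth and projective. It has two connected components, called \emph{families}. Two subspaces $K$ and $K'$ are in the same family if and only if $\dim(K\cap K')\equiv\sigma\bmod2$. The reflection $x\mapsto x+\pair xrr$ in a vector $r$ with $q(r)=1$ interchanges the families. A $\varphi$-stable subspace of $V_k$ is spanned by vectors of $V$, so $\varphi K\ne K$ for all $K\in\OG$. Hence $\DDb(V)$ is closed in $\OG$.

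\begin{lemma}\label{lem:smooth}
{\rm(1)} The variety $\DDb(V)$ is smooth of pure dimension $\sigma-1$. Its tangent space at $K$ is $\Hom(L,\varphi K/L)$, where $L:=K\cap\varphi K$.

{\rm(2)} Let $D\subset V$ be singular. Then $K\mapsto K/D_k$ identifies the locus $\{K\supset D\}$ with $\DDb(D^\perp/D)$, and the locus $\{K\cap V=D\}$ with $\DD(D^\perp/D)$.

{\rm(3)} The subset $\DD(V)$ is dense in $\DDb(V)$.
\end{lemma}

\begin{proof}
Every hyperplane of $K'\in\OG$ lies in exactly one other member of $\OG$. Thus the pairs $(K,K')$ with $\dim(K\cap K')=\sigma-1$ form a $\PP^{\sigma-1}$-bundle over the second factor, whose fiber is the space of hyperplanes of $K'$. The morphism $K\mapsto\varphi K$ has zero differential, so its graph meets this bundle transversely. This gives (1). Assertion (2) follows from the definitions. By (1) and (2), the complement of $\DD(V)$ has dimension at most $\sigma-2$, which gives (3).
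\end{proof}

Let $\YY(V)\subset\PP_*(V_k)$ be the variety of points $[\xi]$ such that
\begin{equation}\label{eq:Y}
q(\xi)=0,\qquad\pair\xi{\varphi^i\xi}=0\quad(0<i<\sigma),\qquad\pair\xi{\varphi^\sigma\xi}\ne0.
\end{equation}
The Gram matrix of $\xi,\varphi\xi,\dots,\varphi^{2\sigma-1}\xi$ has zero diagonal blocks, and its off-diagonal blocks are triangular with non-zero diagonal entries. Hence these vectors form a basis of $V_k$. In particular,
\begin{equation}\label{eq:nonzero}
\pair\xi v\ne0\quad\text{for every non-zero $v\in V$.}
\end{equation}

\begin{lemma}\label{lem:cyclic}
{\rm(1)} Sending $[\xi]$ to the span of $\xi,\dots,\varphi^{\sigma-1}\xi$ gives a bijective morphism $\YY(V)\to\DD(V)$.

{\rm(2)} If $K\in\DD(V)$ and $a,b\in K$ are non-zero, then $\pair a{\varphi^nb}\ne0$ for some $n>0$.

{\rm(3)} The stabilizer of $K\in\DD(V)$ in $O(V)$ is cyclic of order dividing $2^\sigma+1$.
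\end{lemma}

\begin{proof}
The span $K$ attached to $[\xi]$ is characteristic. Let $a,b\in K$ be non-zero. Let $\varphi^\alpha\xi$ be the lowest term occurring in $a$, and $\varphi^\beta\xi$ the highest term occurring in $b$. For $n=\sigma+\alpha-\beta$, only these two terms contribute to $\pair a{\varphi^nb}$, which is therefore non-zero. Taking $a=b$, we see that $K\cap V=0$.

Conversely, let $K\in\DD(V)$, and put $K_i:=K\cap\varphi^{-1}K\cap\dots\cap\varphi^{-i}K$. The map $\varphi$ embeds $K_i/K_{i+1}$ into $K_{i-1}/K_i$, so these quotients have dimension at most $1$. If $K_i=K_{i+1}$, then $K_i$ is $\varphi$-stable, and hence zero. Thus $K_{\sigma-1}$ is a line $k\xi$, and $\varphi^i\xi\in K_{\sigma-1-i}\setminus K_{\sigma-i}$ for $0\le i<\sigma$. These vectors form a basis of $K$. Since $\varphi^\sigma\xi\notin K=K^\perp$, the conditions \eqref{eq:Y} hold. Any preimage of $K$ spans $K_{\sigma-1}$. This proves (1) and (2).

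An element of the stabilizer multiplies $\xi$ by a scalar $\zeta$, and hence $\varphi^i\xi$ by $\zeta^{2^i}$. It is determined by $\zeta$, and $\zeta^{2^\sigma+1}=1$ by \eqref{eq:Y}.
\end{proof}

\begin{proposition}\label{prop:two}
Each of $\DD(V)$ and $\DDb(V)$ has exactly two irreducible components, one in each family. These components are unirational.
\end{proposition}

\begin{proof}
We show by induction that $\YY(V)$ has two irreducible components, and that the function field of each has the same perfect closure as a rational function field. This suffices by Lemmas \ref{lem:smooth} and \ref{lem:cyclic}, because a reflection in $O(V)$ interchanges the families. If $\sigma=1$, then $\YY(V)$ consists of two points.

Let $\sigma\ge2$. We write $V=V'\oplus\F_2e\oplus\F_2f$ with $q(x+ae+bf)=q(x)+ab$. By \eqref{eq:nonzero}, a point of $\YY(V)$ has a unique representative $\xi=x+q(x)e+f$ with $x\in V'_k$. Put $y:=x+\varphi x$. Then
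$$
\pair\xi{\varphi^i\xi}=q(x+\varphi^ix)=q(y+\varphi y+\dots+\varphi^{i-1}y).
$$
Taking $i=1,\dots,\sigma$ in turn, we see that \eqref{eq:Y} is equivalent to $y\ne0$ and $[y]\in\YY(V')$. Since $x\mapsto x+\varphi x$ is an \'etale Galois cover with group $V'$, we obtain a smooth surjection $\YY(V)\to\YY(V')$. Its fiber over a geometric point $[y]$ is the part $c\ne0$ of the smooth one-dimensional group
$$
A_y:=\{(x,c)\mid x+\varphi x=cy\}.
$$
This group is a $V'$-cover of the $c$-line. The double cover associated with a non-trivial character $\pair{\cdot}v$ of $V'$ is $z^2+z=c\pair yv$, which is connected by \eqref{eq:nonzero}. Hence $A_y$ is connected, and the preimage of each component of $\YY(V')$ is irreducible. Finally, let $[y]$ be the generic point of a component. Over the perfect closure of its residue field, the smooth connected unipotent group $A_y$ is isomorphic to $\mathbb G_a$. This completes the induction.
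\end{proof}

\begin{proposition}\label{prop:small}
{\rm(1)} We have $\DD_2\cong\PP^1\setminus\PP^1(\F_4)$, with $\Omega_2$ acting as $\PGL(2,\F_4)$.

{\rm(2)} The variety $\DD_3$ is the Fermat cubic surface with its $27$ lines removed.

{\rm(3)} If $\sigma\ge4$, then $\DD_\sigma$ is not rational.
\end{proposition}

\begin{proof}
(1) We take for $V$ the Hermitian $2\times2$ matrices over $\F_4$, with $q=\det$. The group $\Omega_2$ has order $60$, and is $\mathit{SL}(2,\F_4)=\PGL(2,\F_4)$ acting by $a\mapsto ga\,\tp\bar g$. One family consists of the spaces of matrices whose columns lie in a given line of $k^2$. All its members are characteristic, and those meeting $V\setminus\{0\}$ correspond to $\PP^1(\F_4)$.

(2) By the Klein correspondence, the two families are $\PP^3$ and its dual, and $\dim(K\cap K')=2$ is the incidence relation. The map $\varphi$ from the first family to the second is the Frobenius morphism followed by a linear isomorphism. So the closure of $\DD_3$ is defined by $\sum m_{ij}x_ix_j^2=0$ with $(m_{ij})$ invertible. By the Lang--Steinberg theorem, a change of coordinates makes $(m_{ij})$ the identity. The $27$ non-zero vectors $v\in V$ with $q(v)=0$ give $27$ distinct lines $\{K\ni v\}$ on this smooth cubic surface.

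(3) On $\DDb(V)$, consider the tautological bundles $K$, $\varphi K$ and $L$, and put $\ell:=K/L$. The polar form gives $\varphi K/L\cong\ell^{-1}$. From $\det\varphi K\cong(\det K)^{2}$ we obtain $\det L\cong\ell^{-3}$ and $\det K\cong\ell^{-2}$. By Lemma \ref{lem:smooth}, the canonical bundle is $\det L\otimes\ell^{\sigma-1}\cong\ell^{\sigma-4}$. Since $\ell^2$ is the Pl\"ucker bundle, the second plurigenus of each component is positive when $\sigma\ge4$.
\end{proof}

\section{The characteristic subspace associated with a sextic polynomial}\label{sec:sextic}

In this section and the next, $V$ denotes $V_{\Ps}$. Thus
$$
V_k=\Bigl\{a\in k^{21}\Bigm|\sum a_i=0\Bigr\},\qquad q(a)=\sum_{i<j}a_ia_j,\qquad\pair ab=\sum a_ib_i.
$$
The number of words of weight divisible by $4$ is $2^{19}-2^9$, so $V$ is indeed of minus type. A transposition of $\Ps$ acts on $V$ as the reflection in a word of weight $2$. Hence \emph{a permutation interchanges the two families if and only if it is odd.}

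\subsection{Definition of $K_\gamma$}

A sextic form is written uniquely as
$$
G=G_\Phi+H^2,\qquad G_\Phi:=X_2X_3\Phi_1+X_3X_1\Phi_2+X_1X_2\Phi_3,
$$
where $H\in S_3$ and $\Phi_j=Q_j^2$ with $Q_j\in S_2$. The $18$ coefficients of $\Phi=(\Phi_1,\Phi_2,\Phi_3)$ are linear coordinates on $S_6/\VV$. The $\Phi_j$ are the entries of the Hessian matrix of $G$, which is alternating. Hence replacing $G$ by $G\circ g$ replaces the map $\Phi\colon k^3\to k^3$ by $\det(g)\,g^{-1}\circ\Phi\circ g$.

In the chart $X_3=1$ with coordinates $(x,y)$, the scheme $Z(dG)$ is defined by
$$
\Phi_1+x\Phi_3=\Phi_2+y\Phi_3=0,
$$
and the Jacobian determinant of these equations is $\Phi_3^2$. The other charts are similar. Therefore
\begin{equation}\label{eq:U}
G\in\UU\iff\text{$Q_1,Q_2,Q_3$ have no common zero in $\PP^2$.}
\end{equation}
In particular, $\PP_*(\UU/\VV)$ is the complement of the resultant hypersurface in $\PP^{17}$, and $\GG$ is smooth and affine of dimension $17$.

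Let $\gamma\in\GG$, and choose $G$ with $\gamma(\Ps)=Z(dG)$. Over $\gamma(i)$ there is a non-zero vector $v_i\in k^3$ such that
$$
\Phi(v_i)=v_i,
$$
and it is unique up to a cube root of unity. Together with $0$, the $63$ vectors so obtained are all the solutions of $\Phi(v)=v$. These $64$ solutions are simple, because $\Phi$ has zero differential. For a form $F$ of degree divisible by $3$, we put
$$
\ev(F):=(F(v_1),\dots,F(v_{21}))\in k^{21},\qquad\tr(F):=\sum_{i=1}^{21}F(v_i).
$$

\begin{definition}
The \emph{period} of $\gamma$ is the subspace $K_\gamma:=\ev(S_3)$ of $k^{21}$.
\end{definition}

For $H\in S_3$, the $i$-th entry of $\ev(H)$ is the value of $X_jH/\Phi_j$ at $\gamma(i)$, for any $j$ such that $X_j$ does not vanish there. The space $K_\gamma$ is unchanged when we multiply $G$ by a constant or change the coordinates.

\begin{proposition}\label{prop:char}
{\rm(1)} The map $\ev$ is injective on $S_3$, and $\ev(S_6)=V_k$.

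{\rm(2)} The map $\tr$ vanishes on the forms of degree $9$ in the ideal $(\Phi_1,\Phi_2,\Phi_3)$. In particular, $\tr(X_jR^2)=0$ for all $R\in S_4$.

{\rm(3)} The space $K_\gamma$ is a characteristic subspace of $V_k$, and $K_\gamma\cap\varphi K_\gamma=\ev(S_3')$, where $S_3'$ is the span of the nine monomials $X_jX_l^2$.
\end{proposition}

\begin{proof}
Let $\Lambda$ be the ring of Witt vectors of $k$. We lift $\Phi_j$ to a quartic form $\tilde\Phi_j\in\Lambda[X_1^2,X_2^2,X_3^2]$. The Jacobian determinant $J$ of the polynomials $X_j-\tilde\Phi_j$ satisfies $J\equiv1+2m\bmod4$, where $m$ is a linear combination of the monomials $X_jX_l^2$. By Hensel's lemma, the $64$ solutions lift uniquely to $\Lambda^3$. Let $\tilde v_i$ be the lift of $v_i$.

For three quartic polynomials in three variables with $64$ simple common zeros in characteristic $0$, the Euler--Jacobi formula \cite[Chapter 5, \S2]{GH} says that the sum of $F/J$ over the zeros vanishes whenever $\deg F\le8$. We apply it to a form $F$ of degree $3$ or $6$ over $\Lambda$. Since $F(0)=0$ and $F/J$ is invariant under the cube roots of unity, we obtain
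\begin{equation}\label{eq:EJ}
\sum_{i=1}^{21}F(\tilde v_i)\bigl(1+2m(\tilde v_i)\bigr)\equiv0\mod4.
\end{equation}
In particular, $\ev(S_3)$ and $\ev(S_6)$ lie in $V_k$. The Koszul resolution
$$
0\to\OO_{\PP^2}(-9)\to T_{\PP^2}(-6)\to\mathcal I_{Z(dG)}\to0
$$
gives $h^0(\mathcal I_{Z(dG)}(3))=0$ and $h^0(\mathcal I_{Z(dG)}(6))=8$. Since $\dim S_6=28$, we obtain (1).

For $F\in S_5$, we have $\tr(F\Phi_j)=\tr(FX_j)=0$. By \eqref{eq:U}, the ring $S/(Q_1,Q_2,Q_3)$ is a complete intersection with Hilbert function $1,3,3,1$. So every $R\in S_4$ lies in $(Q_1,Q_2,Q_3)$, and $R^2$ lies in $(\Phi_1,\Phi_2,\Phi_3)$. This proves (2).

Let $H\in S_3$, and let $h_i$ be the value of a lift of $H$ at $\tilde v_i$. By (2), the sum $\sum h_i^2m(\tilde v_i)$ is divisible by $2$. Hence \eqref{eq:EJ} shows that $\sum h_i^2\equiv0\bmod4$. We also have $(\sum h_i)^2\equiv0\bmod4$. Thus $\sum_{i<j}h_ih_j$ is divisible by $2$, that is, $q(\ev(H))=0$. So $K_\gamma$ is singular of dimension $10$. Finally,
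$$
\ev(X_jX_l^2)=\ev(\Phi_jX_l^2)=\varphi(\ev(Q_jX_l)).
$$
Hence $\ev(S_3')\subset K_\gamma\cap\varphi K_\gamma$, and equality holds because $K_\gamma\ne\varphi K_\gamma$.
\end{proof}

\subsection{The period and the code}

We put $X:=X_G$. Let $Z\Omega^1_X$ be the sheaf of closed regular $1$-forms. The map $f\mapsto df/f$ induces a $k$-linear map
$$
c_1\colon\NS(X)\otimes k=\operatorname{Pic}(X)\otimes k\longrightarrow H^1(X,Z\Omega_X^1).
$$

\begin{proposition}\label{prop:code}
A vector $a\in k^{21}$ lies in $K_\gamma$ if and only if $\sum a_ic_1(E_i)=0$. Moreover, $K_\gamma\cap V=\C[\gamma]\cap V$.
\end{proposition}

\begin{proof}
By the description of $c_1$ in terms of \v Cech cocycles, $\sum a_ic_1(E_i)=0$ is equivalent to the following condition:
\begin{itemize}
\item[$(*)$] there is a closed rational $1$-form $\eta$ such that, near every point of $X$, the form $\eta-\sum a_i\,df_i/f_i$ is regular, where $f_i$ is a local equation of $E_i$.
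\end{itemize}
Such a form is regular on the smooth locus $Y^\circ=X\setminus\bigcup E_i$ of $Y_G$. Let $\pi\colon Y^\circ\to\PP^2$ be the projection. The image of $\pi^*\Omega^1_{\PP^2}$ in $\Omega^1_{Y^\circ}$ is the quotient of $\pi^*\Omega^1_{\PP^2}$ by $dG$, and the wedge product with $dG$ identifies it with $\pi^*\OO(3)$. So we have an exact sequence
$$
0\to\pi^*\OO(3)\to\Omega^1_{Y^\circ}\to\pi^*\OO(-3)\to0.
$$
Since $Y_G$ is normal, $H^0(Y^\circ,\pi^*\OO(n))=S_n\oplus S_{n-3}W$. We choose coordinates such that $Z(dG)$ lies in the chart $X_3=1$, where $Y_G$ is given by $w^2=g(x,y)$. The regular $1$-forms on $Y^\circ$ are then
$$
(H+cw)\frac{dx}{g_y}=(H+cw)\frac{dy}{g_x}\qquad(H\in S_3,\ c\in k).
$$
As $dx\wedge dy=0$ on $Y^\circ$, the differential of this form is $c\,dw\wedge dx/g_y$. Hence the closed ones are the forms $\eta_H:=H\,dx/g_y$.

We move $p=\gamma(i)$ to the origin. After adding a polynomial to $w$, we may assume that $g=\Phi_3(p)xy+(\text{terms of degree}\ge3)$. At each point of $E_i$, one of $x$ and $y$, say $x$, is a local equation of $E_i$. There $g_y=ux$, where $u$ is a unit with the constant value $\Phi_3(p)$ on $E_i$. Therefore
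$$
\eta_H-\frac{H(p)}{\Phi_3(p)}\,\frac{dx}x
$$
is regular. Thus $\eta_H$ satisfies $(*)$ exactly for $a=\ev(H)$, which proves the first assertion.

If $\sum_{i\in A}E_i$ is divisible by $2$, it follows that $A\in K_\gamma$. Conversely, let $A$ be a word in $K_\gamma$, and let $\eta$ satisfy $(*)$ for $a=A$. The Cartier operator $\mathcal C$ fixes $df_i/f_i$ and preserves regularity. So $\mathcal C\eta-\eta$ is regular on $X$, and it is zero because a $K3$ surface has no non-zero regular $1$-forms (\cite{RS}). By Cartier's theorem, $\eta=df/f$ for a rational function $f$. Condition $(*)$ now says that $\operatorname{div}(f)\equiv\sum_{i\in A}E_i\bmod2$. Hence $A\in\C[\gamma]$.
\end{proof}

\section{The period map}\label{sec:period}

In this section, we prove Theorem \ref{thm:period}.

\medskip
No cubic curve contains $Z(dG)$, so $Z(dG)$ contains four points no three of which are collinear. Normalizing such four points, we see that $\GG$ is covered by invariant open subsets that are products of $\PGL(3,k)$ with a slice. In particular the action is free, and all orbits are closed. Since $\GG$ is smooth and affine and the group is reductive, the geometric quotient $\NN$ is smooth and affine of dimension $9$. The entries of $\ev(H)$ are regular functions of $\Phi$ and $\gamma$. Hence $\gamma\mapsto K_\gamma$ defines an $\Sym_{21}$-equivariant morphism $\per\colon\NN\to\DDb(V)$.

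\subsection{The period map is an open immersion}

\begin{proposition}\label{prop:etale}
The morphism $\per$ is \'etale.
\end{proposition}

\begin{proof}
Consider a deformation $\Phi+\varepsilon\Psi$ with $\varepsilon^2=0$. The vector $v_i$ is deformed to $v_i+\varepsilon\Psi(v_i)$. Hence $\ev(X_1X_2X_3)$ is deformed to $\ev(X_1X_2X_3)+\varepsilon\ev(G_\Psi)$. By Proposition \ref{prop:char}, the vectors $\ev(G_\Psi)$ and the space $\ev(\VV)=\varphi K_\gamma$ span $V_k$. So the $\ev(G_\Psi)$ span the $9$-dimensional space $V_k/(K_\gamma+\varphi K_\gamma)$, and the differential of $\per$ has rank at least $9$. Both varieties are smooth of dimension $9$.
\end{proof}

\begin{proposition}\label{prop:inj}
The morphism $\per$ is injective.
\end{proposition}

\begin{proof}
We identify $S_3'$ with the space of $3\times3$ matrices by $(a_{jl})\mapsto\sum a_{jl}X_jX_l^2$. Through $\ev$, we identify it also with $L:=K_\gamma\cap\varphi K_\gamma$. The space $L$ and the trilinear form $t(a,b,c):=\sum_{i=1}^{21}a_ib_ic_i$ on it depend only on $K_\gamma$.

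\begin{claim}
The bilinear form $t(a,\cdot,\cdot)$ on $L$ has rank $8$ if the matrix $a$ is invertible, and has rank at most $6$ otherwise.
\end{claim}

Put $\bar S:=S/(Q_1,Q_2,Q_3)$, and define a linear form $\tau$ on $S_3$ by
$$
\tau(H)^2=\tr(X_1X_2X_3H^2).
$$
By Proposition \ref{prop:char}(2), $\tau$ factors through $\bar S_3$. Every form of degree $9$ can be written as $X_1X_2X_3H^2+\sum X_jR_j^2$. If $\tau$ were zero, then $\tr$ would vanish on $S_9$, and $K_\gamma$ would be orthogonal to $V_k$. Hence $\tau\ne0$. Since $\bar S$ is Gorenstein, $\tau$ gives a perfect pairing between $\bar S_1$ and $\bar S_2$.

We write $a=\sum X_j\alpha_j^2$, $b=\sum X_j\beta_j^2$ and $c=\sum X_j\delta_j^2$, where $\alpha,\beta,\delta$ are triples of linear forms. The matrix $a$ is invertible if and only if the $\alpha_j$ are linearly independent. By Proposition \ref{prop:char}(2),
$$
t(a,b,c)=\tau\bigl(\det(\alpha,\beta,\delta)\bigr)^2.
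$$
(Up to the square, this is the alternating form that appears in the Pfaffian formula for the Aronhold invariant \cite{Ot}.) Thus $b$ is in the kernel of $t(a,\cdot,\cdot)$ if and only if the entries of the cross product $\alpha\times\beta$ are linear combinations of the $Q_j$. Suppose that this holds, and that the $\alpha_j$ are independent. The regular sequence $Q_1,Q_2,Q_3$ has no linear syzygies, so the relation $\alpha\cdot(\alpha\times\beta)=0$ forces $\alpha\times\beta=0$. Hence $\beta\in k\alpha$, and the rank is $8$. Suppose instead that $n\cdot\alpha=0$ for a non-zero $n\in k^3$. Then the $6$-dimensional subspace $\{n\cdot\beta=0\}$ is totally isotropic, and the rank is at most $6$. The claim is proved.

\medskip
Now let $K_{\gamma'}=K_\gamma$. By the claim, the two identifications of $L$ with the space of matrices differ by a linear automorphism that preserves the set of non-invertible matrices. By a theorem of Dieudonn\'e \cite{Di}, such an automorphism is $a\mapsto gah$ or $a\mapsto g\,\tp a\,h$ with $g$ and $h$ invertible. The $i$-th coordinate of $L$ is given under the first identification by $a\mapsto\tp v_i\,a\,v_i^{(2)}$, where $v^{(2)}$ is obtained by squaring the entries of $v$. Under the second it is given in the same way by $v_i'$.

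In the first case, $\tp g\,v_i'$ is therefore proportional to $v_i$ for all $i$, and $[\gamma']=[\gamma]$. In the second case, $\tp g\,v'_i$ is proportional to $v_i^{(2)}$ for all $i$. The vectors $v_i^{(2)}$ belong to the sextic obtained by squaring the coefficients of $G$, whose period is $\varphi K_\gamma$. So $K_\gamma=K_{\gamma'}=\varphi K_\gamma$, which is impossible.
\end{proof}

An injective \'etale morphism of varieties over $k$ is an open immersion. Hence so is $\per$. Its image is $\Sym_{21}$-stable, and so it is dense by Proposition \ref{prop:two}.

\subsection{The image of the period map}

\begin{proposition}\label{prop:reduction}
The image of $\per$ contains $\DD(V)$.
\end{proposition}

\begin{proof}
Let $K_0\in\DD(V)$. Since $\varphi$ preserves supports, Lemma \ref{lem:cyclic}(2) implies that
\begin{equation}\label{eq:support}
\text{the supports of any two non-zero vectors of $K_0$ intersect.}
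\end{equation}
We choose a $k[[T]]$-point of $\DDb(V)$ whose closed point is $K_0$ and whose generic point lies in the image. Let $k'$ be an algebraic closure of $k((T))$, and $\OO$ its valuation ring. For a subspace $M\subset k'^{21}$, the image $\bar M$ of $M\cap\OO^{21}$ in $k^{21}$ has the same dimension as $M$. The generic point is the period $K$ of some $\gamma\in\GG(k')$, and $\bar K=K_0$.

Let $\Phi_j=Q_j^2$ and $v_i\in k'^3$ be attached to $\gamma$. The $v_i$ generate a free $\OO$-module of rank $3$. Replacing $v_i$ by $gv_i$ and $\Phi$ by $g\circ\Phi\circ g^{-1}$, we may assume that this module is $\OO^3$. Then the reductions $\bar v_i$ span $k^3$, and $(H(\bar v_i))_i\in K_0$ for every $H\in S_3$.

\begin{claim}
No non-zero quadratic form over $k$ vanishes at all the $\bar v_i$.
\end{claim}

Suppose that there is such a form. If it is a product $l_1l_2$ of linear forms, then $l_1^3$ and $l_2^3$ give non-zero vectors of $K_0$ with disjoint supports, contrary to \eqref{eq:support}. So it defines a nonsingular conic, and we may assume that $\bar v_i=(s_i^2,s_it_i,t_i^2)$. The values of any binary sextic form at the $(s_i,t_i)$ give a vector of $K_0$.

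Let $n\ge3$ be the number of distinct points of $\PP^1$ given by the non-zero pairs $(s_i,t_i)$. If $n\le12$, we divide these points into two non-empty sets of at most six points each. Two binary sextics with exactly these zero sets contradict \eqref{eq:support}. Hence $n\ge13$.

Let $M\subset k'^{21}$ be the space of the values at $v_1,\dots,v_{21}$ of quadratic forms over $k'$. Then $\dim\bar M\le6$, and $\bar M$ contains the $5$-dimensional space of the values of binary quartics. Since $Q_j(v_i)^2=X_j(v_i)$, it also contains the $3$-dimensional space of the vectors $(\sqrt{u(s_i,t_i)})_i$, where $u$ is a binary quadratic form. These two subspaces meet in dimension at least $2$. So there are independent binary quadratic forms $u_1,u_2$ and binary quartics $f_1,f_2$, necessarily non-zero, such that
\begin{equation}\label{eq:uf}
u_1(s_i,t_i)=f_1(s_i,t_i)^2,\qquad u_2(s_i,t_i)=f_2(s_i,t_i)^2\qquad(i\in\Ps).
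\end{equation}
The form $u_1f_2^2+u_2f_1^2$ has degree $10<n$, and hence is zero. Thus $(f_1/f_2)^2=u_1/u_2$ is a non-constant function of degree at most $2$, and $f_1/f_2$ has degree $1$. It follows that $f_\nu=l_\nu f$ and $u_\nu=c\,l_\nu^2$ for $\nu=1,2$, where $l_1,l_2$ are independent linear forms, $f$ is a cubic form, and $c\in k^\times$. By \eqref{eq:uf}, the sextic $f^2/c$ takes the value $1$ at every non-zero $(s_i,t_i)$. It therefore gives a non-zero word in $K_0$, contrary to $K_0\cap V=0$. The claim is proved.

\medskip
By the claim, a quadratic form over $k'$ with integral values at all the $v_i$ has integral coefficients; otherwise we divide it by a coefficient of least valuation and reduce. Hence $Q_j$ and $\Phi_j$ have coefficients in $\OO$.

Let $v,v'\in\OO^3$ be solutions of $\Phi(v)=v$. The valuation of $v-v'=\Phi(v)-\Phi(v')$ is at least twice that of $v-v'$, because $\Phi_j=Q_j^2$. So the $64$ solutions have distinct reductions, and these are simple solutions of $\bar\Phi(v)=v$. The intersection of the three quartic surfaces $\bar\Phi_j+X_0^3X_j=0$ in $\PP^3$ has at most $64$ irreducible components, by the refined B\'ezout theorem \cite[Example 12.3.1]{Fu}. It therefore has no point on the plane $X_0=0$. By \eqref{eq:U}, we have $G_{\bar\Phi}\in\UU$, and the $\bar v_i$ define a point of $\GG$. Its period is contained in $K_0$, and hence equals $K_0$.
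\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:period}]
In view of Proposition \ref{prop:code}, it remains to determine the complement $\Delta$ of the image. Since $\NN$ is affine, $\Delta$ has pure codimension $1$ (\cite[21.12.7]{EGA}). By Proposition \ref{prop:reduction}, it lies in the union of the divisors
$$
\Delta_A:=\{K\in\DDb(V)\mid A\in K\},\qquad|A|\in\{4,8,12,16,20\}.
$$
By Lemma \ref{lem:smooth} and Proposition \ref{prop:two}, $\Delta_A$ has two irreducible components, one in each family. They are interchanged by a transposition that fixes $A$. Since $\Delta$ is $\Sym_{21}$-stable, it is the union of the $\Delta_A$ with $|A|$ in some subset of $\{4,8,12,16,20\}$. This subset contains $4$ and $20$, because $\C[\gamma]$ is always admissible. It does not contain $8$, $12$ or $16$, because these weights occur in the code of the Dolgachev--Kondo point (\cite[\S3]{S3}).
\end{proof}

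\section{Odd automorphisms of the codes}\label{sec:odd}

In this section, we prove Theorem \ref{thm:odd}.

\medskip
Let $\C$ be admissible, and put $D:=\C\cap V_{\Ps}$ and $d:=\dim D\le9$. Then $\Aut(\C)=\Aut(D)$, the non-zero weights of $D$ lie in $\{8,12,16\}$, and any two words of $D$ meet in an even number of points. Each point of $\Ps$ defines a linear form on $D$, which we call its \emph{column}. If two columns coincide, the corresponding transposition is an automorphism. \emph{We assume from now on that the columns are distinct.}

Let $z\in\{0,1\}$ be the number of zero columns, and $n$ the number of words of weight $16$. For $A\in D$, put $s(A):=21-2|A|$. Orthogonality of characters gives $\sum s(A)=2^dz$ and $\sum s(A)^2=21\cdot2^d$. Summing $(s(A)-5)(s(A)+3)$ over $D$, we obtain $2^d(6-2z)=384+128n$, that is,
\begin{equation}\label{eq:n}
n=2^{d-6}(3-z)-3.
\end{equation}
Hence $d\ge6$, and $z=0$ if $d=6$.

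\subsection{The cases $d=6$, $8$ and $9$}

If $d=9$, then $\C$ is generated by the lines of $\PP^2(\F_4)$, and the conjugation of $\F_4$ acts as a product of seven transpositions. If $d=8$, then $\C$ is one of the codes $\C_A$, $\C_B$, $\C_C$ of \cite[\S3]{S3}. Their automorphisms called $T$ in \cite[\S4, \S5, \S6]{S3} are products of one, seven and seven transpositions, respectively.

Let $d=6$. Up to isomorphism, there are exactly two binary codes of length $21$ and dimension $6$ with distinct non-zero columns and all weights divisible by $4$ (\cite[Table 2]{HHKKW}; see also \cite{BFWW}). Consider the following sets of columns in $\F_2^3\oplus\F_2^3$:
$$
\{(u,0),\,(0,u),\,(u,u)\mid u\ne0\},\qquad\{(u,u')\mid u\ne0,\ u'\ne0,\ u\cdot u'=0\}.
$$
Both define codes with non-zero weights $8$ and $12$. The first set contains all non-zero vectors of a $3$-dimensional subspace. The second does not, since such a subspace would be the graph of an invertible alternating $3\times3$ matrix. So these are the two codes. The interchange of the two summands acts on them as a product of seven and nine transpositions, respectively.

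\subsection{The case $d=7$}

Here $n=3-2z$. We fix a word $B$ of weight $16$, and put $l:=\Ps\setminus B$. The five columns in $l$ are distinct and have sum zero, and a zero column can only lie in $l$. Let $l'\subset l$ be the set of the $5-z$ points with non-zero columns. These columns satisfy no further linear relation, since such a relation or its complement in $l'$ would have one or two terms. So the restriction of $D$ to $l$ consists of all even subsets of $l'$, and the subcode $D_B$ of words contained in $B$ has dimension $3+z$.

Every word of $D_B$ other than $0$ and $B$ has weight $8$. By orthogonality of characters, $B$ is divided into blocks of equal size indexed by $\F_2^{2+z}$, in such a way that $D_B$ consists of the affine functions of the index.

A \emph{tetrad system} is a partition of $B$ into four sets $T_1,\dots,T_4$ of four points such that all $T_i+T_j$ belong to $D$. (Compare the sextets of the Golay code \cite[Chapter 11]{CS}.) If $z=0$, the blocks form a tetrad system. If $z=1$, every non-zero $\delta\in\F_2^3$ gives one, by joining the blocks with indices $u$ and $u+\delta$.

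Given a tetrad system, let $U$ be the quotient of $D$ by the span of the $T_i+T_j$. It has dimension $4$, and $x\cap l$ is well defined for $x\in U$. A word of $D$ meets the four tetrads with the same parity, and we call the word and its class \emph{even} or \emph{odd} accordingly. For an even class $x$, let $m(x)$ be the number of tetrads that it meets in exactly two points.

\begin{lemma}\label{lem:count}
{\rm(1)} If $x$ is even and $|x\cap l|=2$, then $m(x)=3$.

{\rm(2)} Let $|x\cap l|=4$. If $x$ is odd, it contains exactly one word of weight $8$. If $x$ is even, then $m(x)$ is even and $x$ contains $4-m(x)$ words of weight $8$. All these classes together contain $2-2z$ words of weight $8$.
\end{lemma}

\begin{proof}
We use the divisibility of weights by $4$, and the freedom to take the complement in any two tetrads. In (1), $m(x)$ is odd, and $m(x)=1$ would give a word of weight $4$.

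In (2), an odd class has a unique word meeting every tetrad in one point. For an even class, $m(x)$ is $4$, $2$ or $0$. The class contains no word of weight $8$ if $m(x)=4$, and two if $m(x)=2$. If $m(x)=0$, it contains the four words $(x\cap l)+T_i$, because $x\cap l\notin D$. Finally, adding $B$ gives a bijection from all these words to the $n-1$ words of weight $16$ other than $B$.
\end{proof}

Let $M_i\cong\F_2^2$ be the space of even subsets of $T_i$ modulo $T_i$. When all words are even, let $N_i$ be the kernel of the restriction map $U\to M_i$. Then $\dim N_i\ge2$, and $x$ lies in exactly $4-m(x)$ of the $N_i$.

\begin{lemma}\label{lem:lift}
Suppose that all words are even, and that $N_1,\dots,N_4$ are distinct planes with $\bigcap N_i=0$. Let $\rho$ be a linear involution of $U$ that permutes the $N_i$. Suppose that there is a permutation $\rho_l$ of $l$ with $\rho(x)\cap l=\rho_l(x\cap l)$ for all $x$. Let $\nu$ be the number of $i$ such that $\rho$ preserves $N_i$ and acts non-trivially on $U/N_i$. Then $D$ has an automorphism of sign $(-1)^\nu\operatorname{sgn}(\rho_l)$.
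\end{lemma}

\begin{proof}
We have $M_i=U/N_i$. The homomorphism $\Sym(T_i)\to\mathit{GL}(M_i)\cong\Sym_3$ is surjective and preserves signs. We extend $\rho_l$ to a permutation $g$ of $\Ps$ that permutes the tetrads and induces the same maps between the $M_i$ as $\rho$ does. On each pair of interchanged tetrads, we take $g$ to be a product of four transpositions. Then $g$ has the stated sign.

Let $A\in D$ have class $x$. Then $g(A)$ differs from a word of class $\rho(x)$ by a union of tetrads. The number of these tetrads modulo $2$ is a linear form $\chi$ on $U$, and $g\in\Aut(D)$ if $\chi=0$. The elements of the Klein four-group of $T_i$ act on even subsets by $A\mapsto A+\chi_i(A)T_i$, where $\chi_i$ runs through the dual of $M_i$. Since $\bigcap N_i=0$, these forms span the dual of $U$. Composing $g$ with suitable double transpositions, we can therefore make $\chi=0$.
\end{proof}

We now distinguish three cases.

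\medskip
\emph{Case 1: $z=0$ and some word is odd.} We identify $U$ with the space of even subsets of $l$. The parity of $x$ is that of $|x\cap I|$ for some $I\subset l$ with $|I|=1$ or $2$. If $|I|=1$, there are four odd classes with $|x\cap l|=4$, contrary to Lemma \ref{lem:count}(2). So $I=\{a,b\}$, and $D$ contains words
$$
A_1=(l\setminus\{a\})\cup\{p_1,\dots,p_4\},\qquad A_2=(l\setminus\{b\})\cup\{p_1',\dots,p_4'\}\qquad(p_i,p'_i\in T_i).
$$
By Lemma \ref{lem:count}(1) applied to $A_1+A_2$, we may assume that $p_i\ne p_i'$ exactly for $i=1,2,3$. Let $t_i$ be the double transposition of $T_i$ that interchanges $p_i$ and $p_i'$, and put $g:=(ab)\,t_1t_2t_3$. Then $g(A_1)=A_2$. For an even word $A\in D$, we have
$$
g(A)=A+\sum_{i=1}^3|A\cap\{p_i,p_i'\}|\,T_i.
$$
The number of tetrads added is even, because $A$ meets both $A_1+A_2$ and $\{a,b\}$ evenly. Hence the odd permutation $g$ is an automorphism.

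\medskip
\emph{Case 2: $z=0$ and all words are even.} Again $U$ is the space of even subsets of $l$. By Lemma \ref{lem:count}, each of the ten $2$-subsets lies in exactly one $N_i$, one $4$-subset lies in two of them, and the other $4$-subsets lie in none. So $\sum(|N_i|-1)=12$, and every $N_i$ is a plane. We can name the points of $l$ as $0,1,2,3,4$ so that
$$
N_1=\langle12,34\rangle,\quad N_2=\langle13,24\rangle,\quad N_3=\langle01,04\rangle,\quad N_4=\langle02,03\rangle.
$$
The even permutation $(12)(34)$ interchanges $N_3$ and $N_4$, and preserves $N_1$ and $N_2$. It acts trivially on $U/N_1$ and non-trivially on $U/N_2$. Lemma \ref{lem:lift} gives an odd automorphism.

\medskip
\emph{Case 3: $z=1$.} For $A\in D$, the parities with which $A$ meets the eight blocks form a function on $\F_2^3$. This function is orthogonal to all affine functions, so it is affine. Let $\lambda_A$ be its linear part. The parity of $A$ for the tetrad system of $\delta$ is $\lambda_A(\delta)$. We have $\lambda_A=0$ if $A\in D_B$, and also if $A\cap l=l'$, by Lemma \ref{lem:count}(2). Hence the $\lambda_A$ span a space of dimension at most $2$, and we can choose $\delta$ so that all words are even.

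Let $x_0\in U$ be the non-zero class coming from $D_B$; it has $m(x_0)=4$. Let $N_0\subset U$ be the plane of classes with $x\cap l=\emptyset$ or $l'$. By Lemma \ref{lem:count}, $m(x)=4$ for all non-zero $x\in N_0$, and $m(x)=3$ for $x\notin N_0$. So $N_0,\dots,N_4$ are five planes that partition the non-zero vectors of $U$. With respect to $U=N_0\oplus N_1$ and suitable bases, $N_2,N_3,N_4$ are the graphs of the identity and of the two elements of order $3$ in $\mathit{GL}(2,\F_2)$. Thus we can identify $U$ with $\F_4^2$ so that the $N_i$ are the five $\F_4$-lines and $x_0=(1,0)$.

Let $\rho$ be the conjugation of $\F_4^2$. It preserves exactly three of the five lines, among them $N_0$, and acts non-trivially on the quotient by each of these three. So $\nu=2$. The space $U/\langle x_0\rangle$ consists of the even subsets of $l'$, and each of its $24$ automorphisms fixing $l'$ is induced by a permutation of $l'$. Hence $\rho_l$ exists. It is odd, because it acts on $U/N_0$ with order $2$. Lemma \ref{lem:lift} gives an odd automorphism.

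\medskip
This completes the proof of Theorem \ref{thm:odd}.\qed

\section{The strata of the moduli space}\label{sec:strata}

\begin{proof}[Proof of Theorem \ref{thm:strata}]
Put $D:=\C\cap V_{\Ps}$. By Theorem \ref{thm:period}, the map $\per$ identifies $\NN_{\C}$ with the locus $\{K\cap V_{\Ps}=D\}$. This locus is $\DD(V_{\C})$ by Lemma \ref{lem:smooth}. Its two components lie in different families, so an element of $\Aut(\C)$ interchanges them if and only if it is odd. Such an element exists by Theorem \ref{thm:odd}. This proves (1).

Assertion (2) follows from Propositions \ref{prop:two} and \ref{prop:small}. For $\sigma=3$, note that a quotient of a rational surface by a finite group is separably unirational, and hence rational by Castelnuovo's criterion. Finally, $\Aut(X,\pol)$ is the stabilizer in $\Aut(\C)$ of the corresponding point of $\NN_{\C}$ (\cite[\S2.3]{S3}). So (3) follows from Lemma \ref{lem:cyclic}(3).
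\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The first assertion follows from Theorem \ref{thm:strata}(1). By Lemma \ref{lem:smooth}, the closure of $\NN_{\C}$ in $\NN$ is the locus where $K_\gamma\supset\C\cap V_{\Ps}$, that is, where $\C[\gamma]\supset\C$. Since $\NN\to\moduli$ is finite, the second assertion follows. An admissible code of dimension at least $11-\sigma$ contains an admissible code of dimension $11-\sigma$. Hence $\moduli_{\le\sigma}$ is the union of the closures of the $r(\sigma)$ strata of dimension $\sigma-1$, and these closures are distinct.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:monodromy}]
By Theorem \ref{thm:period} and Proposition \ref{prop:two}, the space $\NN$ has two connected components, and hence so does $\GG$. The monodromy group therefore has index $2$ in $\Sym_{21}$.
\end{proof}

\begin{remark}
In contrast with $\moduli_{\le2}$, the locus $\moduli_{\le3}$ is disconnected. Take the planes $N_i$ of Case 2 in \S\ref{sec:odd}, identify $U/N_i$ with $M_i$, and lift a basis of $U$ to words. Together with $\Ps$ and the $T_i+T_j$, these words generate an admissible code $\C$ of dimension $8$. Its even part has distinct non-zero columns, and its three words of weight $5$ have a common point.

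If $\C$ were not maximal, then by \eqref{eq:n} it would be a hyperplane in a copy of $\C_B$. By \cite[\S5]{S3}, the nine words of weight $5$ in $\C_B$ are indexed by the affine plane over $\F_3$, and three of them have a common point $T(\ell)$ exactly when their indices form a line $\ell$. They are a basis of $\C_B$, since each contains a point lying in none of the others. The hyperplane containing only the three words indexed by $\ell$ is therefore defined by the equality of the coordinates at $T(\ell_1)$ and $T(\ell_2)$, where $\ell_1$ and $\ell_2$ are the lines parallel to $\ell$. This contradicts the distinctness of the columns. By Theorem \ref{thm:main}, $\moduli_{[\C]}$ is a connected component of $\moduli_{\le3}$ that does not contain the Dolgachev--Kondo point.
\end{remark}

\section{The isomorphism correspondences}\label{sec:cor}

Let $V$ be a fixed space of minus type and of dimension $2\sigma$. By Theorem \ref{thm:strata}, the periods define a map
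$$
\varpi\colon\moduli_\sigma\longrightarrow\DD(V)/O(V)=\DD_\sigma/\Omega_\sigma.
$$
On each stratum it is the natural finite map $\DD_\sigma/\Gamma_{\C}\to\DD_\sigma/\Omega_\sigma$. The following is the form that the Torelli theorem of \cite{RS} takes in our setting.

\begin{proposition}\label{prop:torelli}
Two points $(X,\pol)$ and $(X',\pol')$ of $\moduli_\sigma$ have the same image under $\varpi$ if and only if $X\cong X'$.
\end{proposition}

\begin{proof}
Put $N:=\NS(X)$, $\C:=\C[\gamma]$ and $D:=\C\cap V_{\Ps}$. The map $A\mapsto\frac12\sum_{i\in A}[E_i]$ embeds $V_{\C}$ into the discriminant group $N^\vee/N$, compatibly with the quadratic forms. Both groups have order $2^{2\sigma}$, so it is an isometry. By Proposition \ref{prop:code}, it identifies $K_\gamma/D_k$ with the kernel of $c_1$ on
$$
(N^\vee/N)\otimes k\cong(2N^\vee/2N)\otimes k\subset N\otimes k.
$$
Hence the image under $\varpi$ depends only on $X$.

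Conversely, suppose that an isometry of the discriminant forms of $X$ and $X'$ matches the two kernels. The lattices $\NS(X)$ and $\NS(X')$ are isomorphic (\cite{RS}). Every automorphism of the discriminant form of an even indefinite $2$-elementary lattice lifts to the lattice (\cite[Theorem 3.6.3]{Ni}). So the given isometry is induced by an isometry $\psi\colon\NS(X)\to\NS(X')$. The map $-1$ and the reflections in $(-2)$-vectors act trivially on the discriminant group, so we may assume that $\psi$ preserves the nef cones. By \cite[\S3]{SZ}, such an isometry sends a polarization to a polarization, and matches the classes of the contracted curves. Thus $\psi(\pol)$ is of type $(\sharp)$, with contracted curves of classes $\psi([E_i])$. With this numbering, $(X',\psi(\pol))$ has the same code and the same period as $(X,\pol)$. By Proposition \ref{prop:inj}, $X\cong X'$.
\end{proof}

\begin{corollary}\label{cor:cosets}
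Let $\C$ and $\C'$ be admissible codes of dimension $11-\sigma$. The locus in $\moduli_{[\C]}\times\moduli_{[\C']}$ of pairs of isomorphic $K3$ surfaces is the union of the images of the graphs of the maps $g\colon\DD_\sigma\to\DD_\sigma$, where $g$ runs through representatives of $\Gamma_{\C'}\backslash\Omega_\sigma/\Gamma_{\C}$. Each image is closed and irreducible of dimension $\sigma-1$.\qed
\end{corollary}

\begin{proof}[Proof of Theorem \ref{thm:j}]
For $T=A,B,C$, a component of $\NN_{\C_T}$ is identified in \cite[\S\S4--6]{S3} with the $\lambda$-line $\PP^1\setminus\PP^1(\F_4)$. By Theorem \ref{thm:strata} and Proposition \ref{prop:small}, we have a second identification of this component with $\PP^1\setminus\PP^1(\F_4)$. The two differ by an automorphism of this curve, that is, by an element of $\PGL(2,\F_4)=\Omega_2$. Hence, in all three cases, $\varpi$ is given by the invariant of degree $60$ of $\PGL(2,\F_4)$:
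$$
\frac{(\lambda^{16}+\lambda)^5}{(\lambda^4+\lambda)^{17}}=\frac{(\theta^3+1)^5}{\theta^{12}},\qquad\text{where }\theta:=\lambda^4+\lambda.
$$
We have $J_C=\theta^3$. The substitution $\lambda\mapsto1/(\lambda+\omega)$, where $\omega\in\F_4$ is the cube root of unity used in \cite{S3}, turns $\theta^3$ into $1/J_B$. With $s:=\lambda^2+\lambda$, we have
$$
\theta=s(s+1),\qquad J_A=\frac{(s+1)^3}{s^2},\qquad J_A^2+J_A+1=\frac{\theta^3+1}{s^4}.
$$
So the invariant is equal to $j$ in each case, and the first assertion follows from Proposition \ref{prop:torelli}.

The group $\PGL(2,\F_4)$ acts $3$-transitively on the five points of $\PP^1(\F_4)$. The group $\Gamma_{\C_A}$ is the stabilizer of a subset of two points, while $\Gamma_{\C_B}$ and $\Gamma_{\C_C}$ are stabilizers of one point (\cite[Theorems 1.6--1.8]{S3}). The number of double cosets is therefore $3$ for $(T,T')=(A,A)$, and $2$ for every other pair. By Corollary \ref{cor:cosets}, there are at most this many irreducible isomorphism correspondences. The diagonals, the curves of \cite[Table 1.1]{S3} and their transposes attain these numbers.
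\end{proof}

\end{document}
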